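\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} (\emph{#2})}

\begin{document}

\title[The Yang-Mills equation]{A short proof of small energy global
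well-posedness for the Yang-Mills equation in $4+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Krieger and Tataru
that the Yang-Mills equation on $\R^{4+1}$ is globally well-posed in the
Coulomb gauge for data of small energy. The proof uses no null frame spaces,
no trilinear null structure and no pseudodifferential calculus. It also gives
Lipschitz dependence on the data in $\dot H^s\times\dot H^{s-1}$ in the range
$\frac12<s<1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf G$ be a compact Lie group and let $\g$ be its Lie algebra,
equipped with an invariant inner product. For a semisimple group this can be
minus the Killing form, as in \cite{KT}. On the Minkowski space $\R^{4+1}$,
with signature $(-,+,+,+,+)$, a connection $A_\alpha:\R^{4+1}\to\g$ has
covariant derivative and curvature
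\[
D_\alpha=\p_\alpha+[A_\alpha,\cdot\,],\qquad
F_{\alpha\beta}=\p_\alpha A_\beta-\p_\beta A_\alpha+[A_\alpha,A_\beta].
\]
The \emph{Yang-Mills equations} are $D^\alpha F_{\alpha\beta}=0$. They are
invariant under the scaling $A\to\lambda A(\lambda t,\lambda x)$, which in this
dimension preserves the energy $\|F\|_{L^2}^2$.

We impose the \emph{Coulomb condition} $\p_jA_j=0$. Let $\bP$ be the Leray
projection, write $E$ for $\p_tA_0$, and set
\begin{align*}
\cG_j={}&2[A_i,\p_iA_j]-[A_i,\p_jA_i]-2[A_0,\p_tA_j]\\
&-[E,A_j]+[A_0,\p_jA_0]+[A^\alpha,[A_\alpha,A_j]].
\end{align*}
Then $D^\alpha F_{\alpha j}=-(\p_t^2-\Delta)A_j+\p_jE+\cG_j$, and the equations
become
\begin{equation}\label{ym}
\begin{split}
(\p_t^2-\Delta)A_x&=\bP\cG,\\
\Delta A_0&=[A_i,\p_tA_i]-2[A_i,\p_iA_0]-[A_i,[A_i,A_0]],\\
\Delta E&=-\p_j\cG_j.
\end{split}
\end{equation}
The dynamical variable is the divergence free pair
$A_x[t]=(A_x,\p_tA_x)(t)$, which determines $A_0$ and $E$ at each time. We
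measure it in the spaces
\[
\cH=\dot H^1\times L^2,\qquad
\cH^N=(\dot H^N\cap\dot H^1)\times H^{N-1},\qquad
\dot\cH^s=\dot H^s\times\dot H^{s-1}.
\]

\begin{theorem}\label{t:main}
Let $\frac12<s_0<1$. There is $\epsilon>0$ such that the following holds for
divergence free data with $\|A_x[0]\|_\cH\le\epsilon$, and for all
$s\in[s_0,1)$.

(i) (Regular data) If $A_x[0]\in\cH^N$ for an integer $N\ge2$, then \eqref{ym}
has a unique global solution in $C(\R,\cH^N)$. On bounded time intervals and
bounded sets of data, the flow map is Lipschitz in $\cH^N$.

(ii) (Rough data) The flow map extends to all such data in $\cH$. It takes
values in $C(\R,\cH)$, and $\sup_t\|A_x[t]\|_\cH\lesssim\|A_x[0]\|_\cH$. It is
continuous, uniformly in time, when differences are measured in
$\cH\cap\dot\cH^s$.

(iii) (Weak Lipschitz dependence) Any two of these solutions satisfy
\[
\sup_{t\in\R}\|A^1_x[t]-A^2_x[t]\|_{\dot\cH^s}
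\lesssim_s\|A^1_x[0]-A^2_x[0]\|_{\dot\cH^s}.
\]
\end{theorem}

For $s$ close to $1$ this is Theorem 1 of Krieger and Tataru \cite{KT}, who
anticipated the threshold $s=\frac12$. Their proof also places the solution in
null frame spaces. We make no claim about those norms. Our global space-time
bound is \eqref{global} below.

\subsection{Brief historical remarks}
Global regularity in $3+1$ dimensions is due to Eardley-Moncrief \cite{EM}, and
finite energy well-posedness to Klainerman-Machedon \cite{KM}. In $4+1$
dimensions, Klainerman-Tataru \cite{KlT} reached almost critical regularity for
a model system, and Sterbenz \cite{St} treated small critical Besov data with
angular regularity. At the critical Sobolev exponent the low-high interactions
must be renormalized. In six or more space dimensions this was done by
Rodnianski-Tao \cite{RT} for the Maxwell-Klein-Gordon system, and by
Krieger-Sterbenz \cite{KS} for Yang-Mills. The energy critical cases were
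settled by Krieger-Sterbenz-Tataru \cite{KST} and Krieger-Tataru \cite{KT},
respectively. Oh-Tataru \cite{OT} later developed a large data theory in the
caloric gauge, which contains a small energy theorem in that gauge.

The proofs in \cite{KST,KT,OT} share three devices: null frame spaces, the
trilinear null structure of Machedon-Sterbenz \cite{MS}, and a
pseudodifferential gauge transformation.

\subsection{Ingredients of the proof}
Two observations replace these devices.

The first concerns $high\times high\to low$ interactions. The improved
Strichartz estimate of \cite{KlT} bounds their output in $L^1L^\infty$ at each
frequency, with no decay in the frequency gap. The resulting logarithmic
divergence is what calls for the trilinear null structure and null frames in
\cite{KST,KT}; see also the introduction of \cite{St}. However, the improved
Strichartz estimate is \emph{square summable over the localization scale}; see
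\eqref{O-str}. The divergence therefore does not occur. In particular
$A_0\in L^1L^\infty$.

The second concerns the renormalization. After conjugation by the free flow,
the nonperturbative part of the equation is an ordinary differential equation
in $L^2$ with a skew-adjoint coefficient. We solve it, up to an integrable
error, by an ordered product of operator exponentials. This product is exactly
unitary. Over a time $T$, its slow factors are almost constant and its fast
factors move mass by at most $T^{1/50}$. Dispersion then follows from the free
dispersive estimate.

Much of the framework is borrowed. The paradifferential splitting, the $N$
space, the idea of the $Z$ norm, the excision of small angles and the passage
to rough data come from \cite{KST,KT}. Building a gauge one frequency at a time
goes back to Tao \cite{TaoWM} and Tataru \cite{Tat}. The two-scale norms are
those of \cite{TaoLR,KRT,St}, and our summation over scales is modeled on the
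endpoint argument of Keel-Tao \cite{KeT}. Apart from textbook inequalities, the
only result we quote is the stationary phase bound
\begin{equation}\label{kernel}
\Big|\int_{\R^4}e^{i(x\cdot\xi+t|\xi|)}\varphi(\xi)\,d\xi\Big|
\lesssim\la t\ra^{-3/2}\la|x|-|t|\ra^{-10},
\qquad\varphi\in C_c^\infty(\R^4\setminus\{0\}).
\end{equation}

\subsection{Notation and conventions}
Implicit constants may depend on $\g$ and $s_0$. They do not depend on the time
interval unless this is indicated. Mixed norms are $L^p_tL^q_x$, and $\cB$ is
the space of bounded operators on $L^2(\R^4)$. Functions take values in finite
dimensional complex Hilbert spaces, and we suppress components.

The frequencies $\lambda,\mu,\nu$ and the angles $\theta,\alpha\le1$ are
dyadic. We write $f_\lambda=P_\lambda f$ for the Littlewood-Paley pieces, and
$\mu\ll\lambda$ for $\mu\le2^{-20}\lambda$. A function \emph{has frequency}
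$\lambda$ if its Fourier support lies in $\lambda/32\le|\xi|\le32\lambda$. In a
bilinear interaction the inputs $f,g$ have frequencies $\lambda_1,\lambda_2$
and the output has frequency $\lambda_0$. We then write
\begin{equation}\label{minmax}
\mu=\min_j\lambda_j,\qquad\lambda=\max_j\lambda_j.
\end{equation}
The two largest frequencies are comparable, so
$\lambda_i\lambda_j\gtrsim\mu\lambda$ for $i\ne j$.

For each $\theta$ we fix a smooth partition of unity $p_{\theta,\omega}$ on
$\mathbb S^3$, subordinate to finitely overlapping caps of radius $\theta$ and
center $\omega$. A \emph{sector multiplier} of size $(\lambda,\theta)$ has a
symbol supported where $|\xi|\approx\lambda$ and
$\angle(\xi,\pm\omega)\lesssim\theta$. This symbol is bounded, and smooth on
the scale $\lambda$ along $\omega$ and on the scale $\lambda\theta$ across
$\omega$. Such multipliers have kernels bounded in $L^1$, so they are bounded
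in all the norms used below.

\subsection{Structure of the paper}
Section~\ref{s:ell} rewrites \eqref{ym} as a quadratic system and gives the
local theory. Section~\ref{s:spaces} defines the function spaces. In
Section~\ref{s:main} we derive Theorem~\ref{t:main} from three propositions.
The two bilinear ones are proved in Section~\ref{s:bil}. The third is proved in
Section~\ref{s:gauge}, apart from a dispersive estimate which occupies
Section~\ref{s:disp}.

\section{Elliptic bounds and regular solutions}\label{s:ell}

We use the unknowns $w=(u,e)$, where $u=(u^+,u^-)$ and
\[
u^\pm=\tfrac12\big(|D|A_x\mp i\p_tA_x\big),\qquad
e=\big(|D|A_0,\ E,\ (A_\alpha\otimes A_\beta)_{\alpha,\beta}\big).
\]
Thus $A_x=|D|^{-1}(u^++u^-)$. The spaces $\cH^N$ and $\dot\cH^s$ correspond to
$u\in H^{N-1}$ and $u\in\dot H^{s-1}$. We call the components of $u^\pm$
\emph{waves} of sign $\pm$, and those of $e$ \emph{elliptic}. Set
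$L=\p_t\mp i|D|$ on waves and $L=|D|$ on elliptic components.

The first equation in \eqref{ym} reads $Lu^\pm=\mp\frac i2\bP\cG$. The products
$A_\alpha\otimes A_\beta$ satisfy
\[
|D|(A_\alpha\otimes A_\beta)=-|D|^{-1}\p_i
(\p_iA_\alpha\otimes A_\beta+A_\alpha\otimes\p_iA_\beta).
\]
Since they are now unknowns, the cubic terms become quadratic, and the whole
system takes the form
\begin{equation}\label{sys}
Lw=\cN(w,w).
\end{equation}
The null forms $\cQ_{ij}(a,b)=\p_ia\,\p_jb-\p_ja\,\p_ib$ enter through the
standard identities
\[
a_i\p_ib=\cQ_{li}(\Delta^{-1}\p_la_i,b)\quad\text{if }\p_ia_i=0,\qquad
(\bP(a\nabla b))_j=\Delta^{-1}\p_l\cQ_{lj}(a,b).
\]
Up to smooth homogeneous multipliers of order zero on the inputs and the
output, $\cN(f,g)$ is a finite sum of terms of five types:
\[
\begin{array}{cllll}
\text{type}&\text{expression}&f&g&\text{output}\\ \hline
1&\cQ_{ij}(|D|^{-2}f,|D|^{-1}g)&\text{wave}&\text{wave}&\text{wave}\\
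2&|D|^{-1}\cQ_{ij}(|D|^{-1}f,|D|^{-1}g)&\text{wave}&\text{wave}&\text{wave}\\
3&|D|^{-1}f\cdot g&\text{elliptic}&\text{wave}&\text{wave}\\
4&|D|^{-1}f\cdot g&\text{any}&\text{elliptic}&\text{wave}\\
5&|D|^{-1}f\cdot g&\text{any}&\text{any}&\text{elliptic}
\end{array}
\]
Types 1, 2 and 3 come from the first three terms of $\cG$, in this order, and
type 4 from the remaining ones. If the null structure is ignored, types 1 and 2
also have the form $|D|^{-1}f\cdot g$.

\begin{proposition}\label{p:local}
There is $\epsilon_0>0$ such that the following holds for all integers $n\ge1$.

a) If $\|u\|_{L^2}<\epsilon_0$, the elliptic part of \eqref{sys} has a unique
small solution $e\in L^2$. It depends smoothly on $u\in L^2$, and
$\|e\|_{L^2}\lesssim\|u\|_{L^2}^2$. Moreover
$\|e\|_{H^{n+1/2}}\le C_n(\|u\|_{H^1})\|u\|_{H^n}$, with Lipschitz dependence
on bounded subsets of $H^n$.

b) The system \eqref{sys} is locally well-posed for such $u(0)\in H^n$, with
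Lipschitz dependence on the data. The solution persists in $H^n$ as long as
$\|u\|_{L^2}\le\epsilon_0/2$ and $\|u\|_{H^1}$ stays bounded.
\end{proposition}

\begin{proof}
a) Let $\mathcal E(f,g)=|D|^{-1}(|D|^{-1}f\cdot g)$. By Bernstein's inequality,
its dyadic pieces map $L^2\times L^2\to L^2$ with norm
$\lesssim\mu^2/(\lambda_0\lambda_1)\lesssim\mu/\lambda$. Hence
\[
\|\mathcal E(f,g)\|_{H^{m+\sigma}}\lesssim_m
\|f\|_{H^\sigma}\|g\|_{H^m}+\|f\|_{H^m}\|g\|_{H^\sigma},
\qquad m\ge0,\quad\sigma\in\{0,\tfrac12\}.
\]
The case $m=\sigma=0$ gives a contraction in $L^2$. After rescaling
$\|u\|_{H^1}$ is small as well, and $m=1$, $\sigma=0$ gives a contraction in
$H^1$. The case $\sigma=\frac12$ then raises the regularity of $e$, and of
differences, by half a derivative at a time.

b) Let $a=|D|^{-1}f$. The Leibniz rule, $\dot H^1\subset L^4$ and interpolation
give
\[
\|ag\|_{H^n}\lesssim(\|a\|_{L^\infty}+\|f\|_{H^1})\|g\|_{H^n}
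+\|f\|_{H^n}\|g\|_{H^1}.
\]
For elliptic $f$ we have $\|a\|_{L^\infty}\lesssim\|f\|_{H^{3/2}}$. For waves,
\eqref{kernel} and $TT^*$ give
\[
\sum_\lambda\lambda^{-1}\|u_\lambda\|_{L^2L^\infty}
\lesssim\|u(0)\|_{H^{3/4}}+\|Lu\|_{L^1H^{3/4}}.
\]
On a short interval $I$ we therefore have a contraction in this norm together
with $C(I,H^n)$, with a gain of $|I|^{1/2}$. The estimates are linear in the
$H^n$ norm, which gives the continuation criterion. Any solution in $C(I,H^1)$
has $Lu\in L^\infty H^{3/4}$. It thus lies in the contraction space, and
uniqueness follows.
\end{proof}

We call the solutions with $n\ge1$ \emph{regular}. By the proof and the
embedding $L^{4/3}\subset\dot H^{-1}$, on compact intervals they satisfy
\begin{equation}\label{reg}
Lu\in L^2H^1\cap L^\infty\dot H^{-1},\qquad e\in C_tH^{3/2}\cap C^1_tL^2.
\end{equation}
They do solve the Yang-Mills equations. Indeed, with
$\psi=\p_tA_0-E\in\dot H^1$, the system \eqref{ym} says that
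$D^\alpha F_{\alpha0}=0$ and $D^\alpha F_{\alpha j}=D_j\psi$. The identity
$D^\beta D^\alpha F_{\alpha\beta}=0$ gives $D_jD_j\psi=0$, so $\psi=0$.

\section{The $S$, $N$ and $Z$ spaces}\label{s:spaces}

\subsection{The $X$ and $N$ norms}
Fix a smooth even cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. For functions of time with values in $\mathbb C$, $L^2$ or $\cB$, put
$Q_{<d}=\chi(D_t/d)$ and $Q_{\ge d}=1-Q_{<d}$. Note that
\begin{equation}\label{kd}
Q_{\ge d}f=k_d*\p_tf,\qquad|k_d(t)|\lesssim\la dt\ra^{-10}.
\end{equation}
Define
\begin{gather*}
\|f\|_{\dot X}=\sup_{d>0}d^{1/2}\|Q_{\ge d}f\|_{L^2_t},\qquad
\|f\|_X=\|f\|_{L^\infty_t}+\|f\|_{\dot X},\\
\|F\|_N=\inf\Big\{\|F_0\|_{L^1_t}+\sum_{n\ge1}d_n^{-1/2}\|F_n\|_{L^2_t}:\
F=\sum_{n\ge0}F_n\Big\}.
\end{gather*}
Here $F_n$, $n\ge1$, has time frequencies in $|\tau|\ge d_n$. At spatial
frequency $\lambda$ we only use $d_n\lesssim\lambda$, so the series converges
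in $L^2_t$.

\begin{lemma}\label{l:time}
Let $a,V$ take values in $\cB$, and let $f,F$ take values in $L^2$.

a) We have $\|af\|_X\lesssim\|a\|_X\|f\|_X$ and
$\|aF\|_N\lesssim\|a\|_X\|F\|_N$.

b) If $V$ has time frequencies in $|\tau|\ge d$, then
$\|Vf\|_N\lesssim d^{-1/2}\|V\|_{L^2\cB}\|f\|_X$.

c) If $\p_tf=F$, then $f=\int\phi_\sigma(t)h_\sigma\,dm(\sigma)$ with scalar
functions $|\phi_\sigma|\le1$ and
\[
\|f\|_X+\int\|h_\sigma\|_{L^2}\,dm(\sigma)\lesssim\|f(0)\|_{L^2}+\|F\|_N.
\]
\end{lemma}

\begin{proof}
a) The product $Q_{<d}a\cdot Q_{<d}f$ has frequencies $|\tau|\le4d$, and the
rest of $af$ has $L^2_t$ norm $\lesssim d^{-1/2}\|a\|_X\|f\|_X$. If $F$ has
frequencies $|\tau|\ge4d$, then $(Q_{<d}a)F$ has frequencies $|\tau|\ge2d$,
while $(Q_{\ge d}a)F\in L^1_t$.

b) The term $VQ_{<d/4}f$ lies in $L^2_t$ and has frequencies $|\tau|\ge d/2$.
The term $VQ_{\ge d/4}f$ lies in $L^1_t$.

c) If $F\in L^1_t$, then $f$ is a superposition of step functions, and
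\eqref{kd} gives the $\dot X$ bound. If $F$ has frequencies $|\tau|\ge d$, use
Fourier inversion and
$\int\|\hat F(\tau)\|\,|\tau|^{-1}d\tau\lesssim d^{-1/2}\|F\|_{L^2_t}$. The
$\dot X$ bound then follows from Plancherel's theorem.
\end{proof}

For a wave $f$ of sign $\pm$, and for its forcing $Lf$, the operators $Q$ and
the norms $\dot X,X,N$ are always applied after multiplying by
$e^{\mp it|D|}$. For elliptic components at frequency $\lambda$ we set instead
\[
\|f\|_{\dot X}=\lambda^{1/2}\|f\|_{L^2L^2},\qquad
\|f\|_X=\|f\|_{L^\infty L^2}+\|f\|_{\dot X},\qquad
\|F\|_N=\||D|^{-1}F\|_X.
\]

\subsection{The $S$ and $Z$ norms}
Tile $\R^4$ by cubes $K$ of side $\mu^{-1}$, and let
\[
\|f\|_{W_\mu}=\Big(\sum_K\|f\|_{L^2(K)}^{12}\Big)^{1/12}\le\|f\|_{L^2}.
\]
For $f$ at frequency $\lambda$ and $\mu\le\lambda$, define
\begin{equation}\label{S}
\|f\|_{S(\mu)}=\mu\lambda^{-1/2}\|f\|_{L^2W_\mu}+(\mu/\lambda)^{1/2}\|f\|_X,
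\qquad\|f\|_S^2=\sum_{\mu\le\lambda}\|f\|_{S(\mu)}^2.
\end{equation}
The square sum over $\mu$ takes the place of a supremum in \cite{KST,KT}. For
elliptic components $\|f\|_S\approx\|f\|_X\approx\|Lf\|_N$. For waves we have
\begin{equation}\label{free}
\|f\|_S\lesssim\|f(0)\|_{L^2}+\|Lf\|_N,
\end{equation}
by Lemma~\ref{l:time}(c) and the case $O=1$ of \eqref{O-str} below. Indicator
functions of intervals are uniformly bounded in $X$. Hence multiplication by
$1_I$ is bounded in $S(\mu)$, $S$ and $N$.

Next let $\|f\|_{\cZ_\theta}=\sup_\omega\|p_{\theta,\omega}(D/|D|)f\|_{L^\infty}$.
With a small constant $c$, fixed in Section~\ref{s:bil}, we define at frequency
$\lambda$
\[
\|f\|_Z=\sum_{\theta\le1}\frac\theta\lambda
\|Q_{\ge c\lambda\theta^2}f\|_{L^1\cZ_\theta}\quad\text{(waves)},\qquad
\|f\|_Z=\frac1\lambda\|f\|_{L^1L^\infty}\quad\text{(elliptic)}.
\]
This vanishes on free waves, so we may put $\|F\|_{LZ}=\|f\|_Z$ where $Lf=F$.
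For waves, we denote by $\|F\|_{(\theta)}$ the $\theta$ term in this sum. For
functions that are not frequency localized we set
\[
\|f\|_S^2=\sum_\lambda\|f_\lambda\|_S^2,\qquad
\|f\|_Z=\sum_\lambda\|f_\lambda\|_Z.
\]

\begin{lemma}\label{l:Z}
Let $F$ be a wave forcing at frequency $\lambda$, and let
$d\ge c\lambda\theta^2$. Then
\begin{gather}
\|F\|_{(\theta)}\lesssim\lambda^{-2}\theta^{-1}\|F\|_{L^1\cZ_\theta}
\lesssim\theta^{1/2}\|F\|_{L^1L^2},\label{Z1}\\
\|Q_{\ge d}F\|_{(\theta)}\lesssim\theta(\lambda d)^{-1}\|F\|_{L^1\cZ_\theta}.
\label{Z2}
\end{gather}
In particular $\|F\|_{LZ}\lesssim\|F\|_{L^1L^2}$.
\end{lemma}

\begin{proof}
On a sector of size $(\lambda,\theta)$ around $\omega$, the function
$|\xi|-\omega\cdot\xi$ is $\lambda\theta^2$ times a sector symbol. Since
$e^{it\omega\cdot D}$ is a translation, $e^{\pm it|D|}$ has norm
$\lesssim\la t\lambda\theta^2\ra^5$ on $\cZ_\theta$. Thus $Q_{\ge d}$ is
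bounded on $L^1\cZ_\theta$, and by \eqref{kd} the operator $Q_{\ge d}L^{-1}$
has norm $\lesssim d^{-1}$ there. The second bound in \eqref{Z1} is Bernstein's
inequality.
\end{proof}

\section{The proof of the main result}\label{s:main}

Split $\cN=\cT+\cR$, where the paradifferential part $\cT$ consists of the
dyadic interactions of types 1 and 3 with $\lambda_1\ll\lambda_0$. The first
two propositions use the notation \eqref{minmax}.

\begin{proposition}\label{p:pert}
For $f,g$ at frequencies $\lambda_1,\lambda_2$ we have
\begin{gather}
\|P_{\lambda_0}\cR(f,g)\|_N\lesssim(\mu/\lambda)^{1/2}
\big(\|f\|_{S(\mu)}\|g\|_S+\|f\|_S\|g\|_{S(\mu)}\big),\label{RN}\\
\sum_{\lambda_0}\|P_{\lambda_0}\cR(f,g)\|_{LZ}\lesssim
\min\{\lambda_1/\lambda_2,\lambda_2/\lambda_1\}^{1/8}\|f\|_S\|g\|_S.
\label{RZ}
\end{gather}
\end{proposition}

\begin{proposition}\label{p:lh}
Let $\mu=\lambda_1\ll\lambda_0$ and $F=P_{\lambda_0}\cT(f,g)$. For any
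splitting $f=f^\flat+f^\sharp$ at frequency $\mu$,
\[
\|F\|_N+(\lambda/\mu)^{1/8}\|F\|_{LZ}\lesssim
(\|f\|_S+\|f^\flat\|_Z)\|g\|_S
+(\lambda/\mu)^{1/2}\|f^\sharp\|_{\dot X}\|g\|_{S(\mu)}.
\]
\end{proposition}

Given a regular solution on $I=[0,T]$, we extend $u$ to all times as a free
wave and $e$ by zero. The extension solves
\begin{equation}\label{ext}
Lw=\cN(w,1_Iw).
\end{equation}

\begin{proposition}\label{p:para}
Let $w$ be such an extension, with $\|w\|_S+\|w\|_Z\le\eta$ and $\eta$ small.
Suppose that the divergence free waves $g=(g^+,g^-)$ solve
$Lg=\cT(w,1_Ig)+F$, with $F$ supported in $I$. Then
\[
\|g_\lambda\|_S\lesssim\|g_\lambda(0)\|_{L^2}+\|F_\lambda\|_N
+\eta\sum_{\nu\approx\lambda}\|g_\nu\|_S.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By time reversal it suffices to consider $t\ge0$.

\step{1}{A-priori bounds for regular data}
Let $w$ be a regular solution on $I$, and assume that
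$\|w\|_S+\|w\|_Z\le\eta$ for a small fixed $\eta$. Proposition~\ref{p:para}
and \eqref{RN}, applied to \eqref{ext}, give
\[
\|w_\lambda\|_S\lesssim\|u_\lambda(0)\|_{L^2}
+\eta\sum_{\nu\gtrsim\lambda}(\lambda/\nu)^{1/2}\|w_\nu\|_S.
\]
The sequence $\|w_\lambda\|_S$ is bounded, so we may iterate this and obtain
\begin{equation}\label{env}
\|w_\lambda\|_S\lesssim\sum_\nu
\min\{(\lambda/\nu)^{1/4},(\nu/\lambda)^2\}\,\|u_\nu(0)\|_{L^2}.
\end{equation}
By \eqref{RZ} and Proposition~\ref{p:lh} with $f^\sharp=0$,
\[
\|w\|_Z\lesssim\sum_{\mu\lesssim\lambda}(\mu/\lambda)^{1/8}
(\|w_\mu\|_S+\|w_\mu\|_Z)\|w_\lambda\|_S\lesssim\eta\|w\|_S.
\]
Young's inequality now yields
\begin{equation}\label{global}
\|w\|_S+\|w\|_Z\lesssim\|u(0)\|_{L^2},\qquad
\|u\|_{L^\infty H^1}\lesssim\|u(0)\|_{H^1}.
\end{equation}

\step{2}{Global solutions for regular data}
The quantity $\|w\|_S+\|w\|_Z$ is a finite continuous function of $T$, and it
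is $O(\epsilon)$ as $T\to0$. For $u$ this follows from \eqref{free} and
Lemma~\ref{l:Z}, because $\sum_\lambda\|Lu_\lambda\|_{L^2}$ is locally
integrable in time by \eqref{reg}. For $e$ it follows from \eqref{reg} and
dominated convergence. If $\epsilon$ is much smaller than $\eta$, a continuity
argument shows that \eqref{env} and \eqref{global} hold on every interval of
existence. Part (i) follows from Proposition~\ref{p:local}.

\step{3}{Weak Lipschitz dependence for regular solutions}
Let $w^1,w^2$ be two such solutions, extended from $I$ as above. Their
difference $\delta w$ solves
\[
L\,\delta w=\cN(w^1,1_I\delta w)+\cN(\delta w,1_Iw^2).
\]
Assume that $\delta u(0)\in\dot H^{s-1}$. Put
\[
b_\lambda=\|\delta w_\lambda\|_S,\qquad
b^0_\lambda=\|\delta u_\lambda(0)\|_{L^2},\qquad
c_\lambda=\sum_{\nu\approx\lambda}\|w^2_\nu\|_S,
\]
so that $\|c\|_{\ell^2}\lesssim\epsilon$. With the infimum taken over all
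splittings $\delta w_\mu=f^\flat_\mu+f^\sharp_\mu$, let
\[
\rho_\lambda=\inf\Big\{\sum_{\mu\ll\lambda}\|f^\flat_\mu\|_Z
+\Big(\sum_{\mu\ll\lambda}\frac\lambda\mu\|f^\sharp_\mu\|_{\dot X}^2
\Big)^{1/2}\Big\}.
\]
Fix $\sigma\in(1-s_0,\frac12)$, let $h(x)=\min\{1,x^\sigma\}$, and set
\[
Y_\lambda=\rho_\lambda+\sum_\nu h(\lambda/\nu)b_\nu,\qquad
Y^0_\lambda=\sum_\nu h(\lambda/\nu)b^0_\nu.
\]
Proposition~\ref{p:lh} and the Cauchy-Schwarz inequality in $\mu$ give
\begin{equation}\label{extra}
\|P_\lambda\cT(\delta w,1_Iw^2)\|_{N\cap LZ}\lesssim c_\lambda Y_\lambda.
\end{equation}
Together with Proposition~\ref{p:para} and \eqref{RN}, this yields
\begin{equation}\label{b}
b_\lambda\lesssim b^0_\lambda+c_\lambda Y_\lambda
+\epsilon\sum_\nu\min\{\lambda/\nu,\nu/\lambda\}^{1/2}b_\nu.
\end{equation}
For the elliptic components only the last term is present.

We next estimate $\rho_\lambda$. For $\mu\ll\lambda$, let $f^\sharp_\mu$ be
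generated, with zero data, by those terms of $L\,\delta w_\mu$ which have an
input frequency larger than $\lambda$. These are $high\times high\to low$ terms
of $\cR$. We bound them by Lemma~\ref{l:time}(c) and \eqref{RN}, summing over
$\mu$ by means of \eqref{S}. The remaining terms generate $f^\flat_\mu$. We
bound them by \eqref{RZ}, by Proposition~\ref{p:lh} for
$\cT(w^1,1_I\delta w)$, and by \eqref{extra}. The result is
\begin{equation}\label{rho}
\rho_\lambda\lesssim\epsilon\sum_{\nu\gtrsim\lambda}(\lambda/\nu)^{1/2}b_\nu
+\epsilon\sum_{\nu\le\lambda}b_\nu+\sum_{\nu\le\lambda}c_\nu Y_\nu.
\end{equation}

Before absorbing terms we check that $\lambda^{s-1}Y_\lambda\in\ell^2$. The
sequences $b,\rho$ are bounded by \eqref{global}. By \eqref{reg} and
Bernstein's inequality,
$\|Lu^j_\lambda\|_{L^1L^2}+\|e^j_\lambda\|_Z\lesssim_I\lambda$. Hence
$\rho_\lambda\lesssim_I\lambda$, and the wave part of $b_\lambda$ is
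$\lesssim_Ib^0_\lambda+\lambda$. The elliptic part is then controlled by
iterating \eqref{b}. Finally, summation against $h$ is bounded in this weighted
space because $0<1-s<\sigma$.

Now sum \eqref{b} against $h$ and add \eqref{rho}. Since $\sigma<\frac12$, the
terms with a factor $\epsilon$ can be absorbed, which leaves
\begin{equation}\label{Y}
Y_\lambda\le CY^0_\lambda+C\sum_\nu h(\lambda/\nu)c_\nu Y_\nu.
\end{equation}
To keep $\epsilon$ independent of $s$ we use a Gronwall weight. For a large
constant $M$, let
\[
\gamma_\lambda=\max\{1-s,Mc_\lambda\},\qquad m_1=1,\qquad
m_{\lambda/2}=2^{\gamma_\lambda}m_\lambda.
\]
If $M\epsilon$ is small then $\gamma_\lambda\le1-s_0$. Since
\[
\sum_\lambda\big(\gamma_\lambda-(1-s)\big)\le(1-s)^{-1}M^2\|c\|_{\ell^2}^2,
\]
we have $m_\lambda\approx_s\lambda^{s-1}$. The kernel
$k(\lambda,\nu)=h(\lambda/\nu)m_\lambda/m_\nu$ satisfies
\[
\sum_\nu k(\lambda,\nu)\gamma_\nu\lesssim1,\qquad
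\sum_\lambda k(\lambda,\nu)\gamma_\lambda\lesssim1,
\]
uniformly in $s$ and $M$. Indeed, for $\nu>\lambda$ it is at most
$(\lambda/\nu)^{\sigma-(1-s_0)}$. For $\nu\le\lambda$ the sums telescope,
because $\gamma_\nu/m_\nu\lesssim1/m_\nu-1/m_{\nu/2}$ and
$\gamma_\lambda m_\lambda\lesssim m_{\lambda/2}-m_\lambda$.

As $c_\nu\le\gamma_\nu/M$, Schur's test shows that the last term of \eqref{Y}
defines an operator of norm $O(1/M)$ for the norm
$(\sum\gamma_\lambda m_\lambda^2Y_\lambda^2)^{1/2}$. We choose $M$ large and
then $\epsilon$ small, and conclude that
\[
\|\lambda^{s-1}b_\lambda\|_{\ell^2}\le\|\lambda^{s-1}Y_\lambda\|_{\ell^2}
\lesssim_s\|\lambda^{s-1}Y^0_\lambda\|_{\ell^2}
\lesssim_s\|\delta u(0)\|_{\dot H^{s-1}}.
\]
The constant does not depend on $I$, so (iii) holds for regular solutions.

\step{4}{Rough data solutions}
For small $u(0)\in L^2$, consider the regular solutions with data
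$P_{\le\Lambda}u(0)$. As $\Lambda\to\infty$, their differences tend to zero in
$L^\infty\dot H^{s-1}$ by Step 3. By \eqref{env}, their high frequency tails
are uniformly small in $L^\infty L^2$. They therefore converge in $L^2$,
uniformly in time. The limit solves \eqref{sys}, since
$\cN:L^2\times L^2\to\dot H^{-1}$ is continuous. It inherits (iii) and the
$L^\infty L^2$ part of \eqref{env}. If a sequence of data converges in
$\cH\cap\dot\cH^s$, then (iii) controls the low frequencies of the differences,
and \eqref{env} makes the high frequency tails uniformly small. This proves
(ii).
\end{proof}

\section{Bilinear estimates and perturbative analysis}\label{s:bil}

\subsection{Fixed time bounds}
Set $|f|_{\mu,\theta}=\min\{\theta^{1/4}\|f\|_{W_\mu},\theta^{3/2}\|f\|_{L^2}\}$.

\begin{lemma}\label{l:bern}
If $P$ is a sector multiplier of size $(\mu,\theta)$, then
\begin{gather*}
\|Pf\|_{L^\infty}\lesssim\mu^2|f|_{\mu,\theta},\qquad
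\|P(fg)\|_{L^2}\lesssim\mu^2|f|_{\mu,\theta}\|g\|_{L^2},\\
\|P(fg)\|_{L^\infty}\lesssim\mu^4\theta^{1/2}\|f\|_{W_\mu}\|g\|_{W_\mu}.
\end{gather*}
\end{lemma}

\begin{proof}
Write $P=PP_{\le C\mu}$. Apply Young's inequality on the lattice of cubes to
$P_{\le C\mu}$, and Bernstein's inequality to $P$. For $p\le q$ this gives
\[
\|Ph\|_{L^q}\lesssim\mu^{4-4/q}\theta^{3/p-3/q}
\Big(\sum_K\|h\|_{L^1(K)}^p\Big)^{1/p}.
\]
Now use H\"older's inequality, with $(p,q)=(12,\infty),(2,\infty)$ for the
first bound, $(\frac{12}7,2),(1,2)$ for the second, and $(6,\infty)$ for the
third.
\end{proof}

In particular, at frequency $\lambda$ we have
$\|f\|_{L^2L^\infty}\lesssim\lambda^{3/2}\|f\|_S$.

\subsection{Angular decomposition}
Consider the normalized null form
\[
\cM(f,g)=(\mu\lambda)^{-1}P_{\lambda_0}\cQ_{ij}(f,g).
\]
Let $\iota_0,\iota_1,\iota_2$ be the signs of the output and of the inputs, and
let $\xi_0=\xi_1+\xi_2$ be the corresponding frequencies. The directions are
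$\omega_j=\iota_j\xi_j/|\xi_j|$. Choose an index $a$ with $\lambda_a=\mu$ and
any $b\ne a$, taking $(a,b)=(1,2)$ when $\lambda_1=\mu$. We define
$\cM^{\le\theta}$ by inserting the cutoff
\[
\sum_{|\omega-\omega'|\le3\theta}
p_{\theta,\omega}(\omega_a)\,p_{\theta,\omega'}(\omega_b),
\]
and we set $\cM^\theta=\cM^{\le\theta}-\cM^{\le\theta/2}$. Then
$\cM=\cM^{\le1}=\sum_\theta\cM^\theta$, and $|\omega_a-\omega_b|\approx\theta$
on the support of $\cM^\theta$.

On the support of each term of the cutoff, all three frequencies lie within
angle $O(\theta)$ of the line $\R\omega$. The symbol of $\cQ_{ij}$ is a
component of $\pm\xi_a\wedge\xi_b$, and each of its terms contains a factor
orthogonal to $\omega$. Therefore $\cM^{\le\theta}$ and $\cM^\theta$ are sums
of boundedly many expressions
\begin{equation}\label{sectors}
\theta\sum_\omega P^0_\omega(P^1_\omega f\cdot P^2_\omega g),
\end{equation}
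where $P^j_\omega$ is a sector multiplier of size $(\lambda_j,\theta)$ around
$\pm\omega$. The plain product $P_{\lambda_0}(fg)$ also has this form, with
$\theta=1$. The next lemma applies to it as well.

The resonance function is
$\Phi=\iota_1|\xi_1|+\iota_2|\xi_2|-\iota_0|\xi_0|$. Let $\Phi'$ be obtained
from it by reversing the sign of the term whose index is neither $a$ nor $b$.
The law of cosines gives
\begin{equation}\label{res}
|\Phi|\,|\Phi'|=|\xi_a|\,|\xi_b|\,|\omega_a-\omega_b|^2.
\end{equation}
Since $|\Phi'|\lesssim\lambda$, we can fix $c>0$ so that
\[
|\Phi|\ge10\,d_\theta\quad\text{on the support of }\cM^\theta,\qquad
d_\theta:=c\mu\theta^2.
\]

Finally, put $\{f,g\}=\|f\|_{S(\mu)}\|g\|_{S(\mu)}$ if $\lambda_0=\mu$, and
$\{f,g\}=\|f\|_S\|g\|_S$ otherwise. By \eqref{S} and Cauchy-Schwarz,
\begin{equation}\label{key}
\sum_{\lambda_0}\{f,g\}\lesssim\|f\|_S\|g\|_S.
\end{equation}
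This is the point where the logarithmic divergence of \cite{KST,KT} disappears.

\begin{lemma}\label{l:fixed}
We have
\begin{equation}\label{M1}
\|\cM^\theta(f,g)\|_{L^2}\lesssim\theta\mu^2|f|_{\mu,\theta}\|g\|_{L^2},
\end{equation}
and the same with the roles of $f$ and $g$ exchanged. If $\lambda_1=\mu$, then
also
\begin{equation}\label{M2}
\|\cM^\theta(f,g)\|_{L^2}\lesssim\theta\|f\|_{\cZ_\theta}\|g\|_{L^2}.
\end{equation}
Finally, for $\alpha\ge\theta$,
\begin{equation}\label{M3}
\|\cM^{\le\alpha}(f,g)\|_{L^1\cZ_\theta}\lesssim
\alpha\,\theta^{1/4}\mu^{3/2}\lambda_0^{1/2}\lambda\,\{f,g\}.
\end{equation}
\end{lemma}

\begin{proof}
Pair \eqref{sectors} with $h\in L^2$. If $\lambda_1=\mu$, bound $P^1_\omega f$
in $L^\infty$. Otherwise, put the factor of frequency $\mu$ in $L^2$, and apply
the second bound of Lemma~\ref{l:bern} to the product of the other two. In both
cases we sum over $\omega$ by Cauchy-Schwarz, using the almost orthogonality of
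the pieces of $g$ and $h$. This proves \eqref{M1} and \eqref{M2}.

In \eqref{M3}, only $O(1)$ sectors of angle $\alpha$ meet a given output sector
of angle $\theta$. If $\lambda_0=\mu$, the third bound of Lemma~\ref{l:bern}
gives $\alpha\theta^{1/2}\mu^2\lambda\{f,g\}$. Otherwise
$\lambda_0\approx\lambda$ and one input, say $f$, has frequency $\mu$. The
first bound of Lemma~\ref{l:bern} then gives
\[
\alpha\theta^{1/4}\lambda^2\|f\|_{L^2L^\infty}\|g\|_{L^2W_{\lambda_2}}
\lesssim\alpha\theta^{1/4}\mu^{3/2}\lambda^{3/2}\{f,g\}.\qedhere
\]
\end{proof}

\subsection{Bilinear null form bounds}
Inside $\cM^\theta$ we abbreviate $f^<=Q_{<d_\theta}f$ and
$f^\ge=Q_{\ge d_\theta}f$. For waves $f,g$ set
\[
\cA=(\mu\lambda_1)^{1/2}\|f\|_{S(\mu)}\|g\|_S,\qquad
\cW=\sum_\theta\|\cM^\theta(f^\ge,g)\|_{L^1L^2}.
\]

\begin{lemma}\label{l:null}
We have
\begin{gather}
\|\cM^\theta(f^<,\cdot)\|_{L^2\cB}\lesssim
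d_\theta^{1/2}\theta^{1/4}(\mu\lambda_1)^{1/2}\|f\|_{S(\mu)},\label{n1}\\
\cW\lesssim(\mu\lambda_2)^{1/2}\|f\|_{\dot X}\|g\|_{S(\mu)},\label{n2}\\
\sum_\theta\|\cM^\theta(f^\ge,\cdot)\|_{L^1\cB}\lesssim\mu\|f\|_Z
\qquad\text{if }\lambda_1=\mu,\label{n3}\\
\|\cM(f,g)\|_N\lesssim\cA+\cW,\label{n4}\\
\|\cM(f,g)\|_{LZ}\lesssim(\mu/\lambda_0)^{1/8}
\Big(\frac{\mu\lambda}{\lambda_0}\{f,g\}+\cA+\cW\Big).\label{n5}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{M1},
\[
\|\cM^\theta(f,\cdot)\|_{L^2\cB}\lesssim\theta^{5/4}\mu^2\|f\|_{L^2W_\mu},
\qquad
\|\cM^\theta(f^\ge,\cdot)\|_{L^2\cB}\lesssim
\theta^{5/2}\mu^2d_\theta^{-1/2}\|f\|_{\dot X}.
\]
Both are controlled by the right side of \eqref{n1}, which proves that bound.
For \eqref{n2}, use the first of these estimates with $g$ as the coefficient,
and put $f^\ge$ in $L^2L^2$. The bound \eqref{n3} follows from \eqref{M2}.

The operator $e^{-i\iota_0t|D|}\cM^\theta(f^<,e^{i\iota_2t|D|}\,\cdot\,)$ has
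time frequencies $\Phi+\tau'$ with $|\tau'|\le2d_\theta$. These are at least
$8d_\theta$ in size. So Lemma~\ref{l:time}(b) and \eqref{n1} give
$\|\cM^\theta(f^<,g)\|_N\lesssim\theta^{1/4}\cA$, which proves \eqref{n4}. For
the same reason $Q_{<d_\theta}\cM^\theta(f^<,g^<)=0$. Estimating
$\cM^\theta(f^<,g^\ge)$ by \eqref{n1}, we get
\begin{equation}\label{lowmod}
\sum_\theta\|Q_{<d_\theta}\cM^\theta(f,g)\|_{L^1L^2}\lesssim\cA+\cW.
\end{equation}

To prove \eqref{n5}, fix the output angle $\theta$. Let
$\alpha_0\in[\theta,1]$ be the largest dyadic angle with
$\mu\alpha_0^2\le\lambda_0\theta^2$, and write
\[
\cM=\cM^{\le\alpha_0}+\sum_{\alpha>\alpha_0}Q_{\ge d_\alpha}\cM^\alpha
+\sum_{\alpha>\alpha_0}Q_{<d_\alpha}\cM^\alpha.
\]
The last sum is empty unless $\theta\lesssim(\mu/\lambda_0)^{1/2}$. By
\eqref{Z1} and \eqref{lowmod}, its total contribution over all $\theta$ is
$\lesssim(\mu/\lambda_0)^{1/4}(\cA+\cW)$.

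For the other terms we combine \eqref{M3} with \eqref{Z1} and \eqref{Z2}. With
$x_\alpha=\alpha\theta^{-1}(\mu/\lambda_0)^{1/2}$, their contribution to
$\|\cM(f,g)\|_{(\theta)}$ is at most a constant times
\[
\sum_{\alpha_0\le\alpha\le1}
\frac{\theta\alpha\cdot\theta^{1/4}\mu^{3/2}\lambda_0^{1/2}\lambda}
{\lambda_0(\lambda_0\theta^2+\mu\alpha^2)}\{f,g\}
=\theta^{1/4}\frac{\mu\lambda}{\lambda_0}\{f,g\}
\sum_{\alpha_0\le\alpha\le1}\frac{x_\alpha}{1+x_\alpha^2}.
\]
The sum on the right is $\lesssim\min\{1,\theta^{-1}(\mu/\lambda_0)^{1/2}\}$.
Summing over $\theta$ produces the factor $(\mu/\lambda_0)^{1/8}$.
\end{proof}

\subsection{The perturbative bounds}

\begin{proof}[Proof of Proposition~\ref{p:pert}]
We go through the five types. Note that either $\lambda_0=\mu$ and
$\lambda_1\approx\lambda_2$, or else $\lambda_0\approx\lambda$ and
$\mu=\min\{\lambda_1,\lambda_2\}$.

\smallskip
\emph{Types 1 and 2.} In type 1 we have $\lambda_1\approx\lambda$, since the
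other interactions belong to $\cT$. Both types are then $\lambda^{-1}\cM$, up
to bounded multipliers. Thus \eqref{RN} follows from \eqref{n4} and \eqref{n2},
and \eqref{RZ} follows from \eqref{n5}, \eqref{n2} and \eqref{key}.

\smallskip
\emph{Type 3.} We use \eqref{M1} for the plain product, with the elliptic
factor $f$ in $L^2L^2$:
\begin{equation}\label{type3}
\lambda_1^{-1}\|P_{\lambda_0}(fg)\|_{L^1L^2}\lesssim
\mu\lambda_1^{-3/2}\lambda_2^{1/2}\|f\|_{\dot X}\|g\|_{S(\mu)}.
\end{equation}
In $\cR$ we have $\lambda_1\approx\lambda$, so the coefficient is
$\lesssim\mu/\lambda$. As $L^1L^2$ embeds in both $N$ and $LZ$, both bounds
follow.

\smallskip
\emph{Type 4.} Now we put $g$ in $L^2L^2$:
\[
\lambda_1^{-1}\|P_{\lambda_0}(fg)\|_{L^1L^2}\lesssim
\mu(\lambda_1\lambda_2)^{-1/2}\|f\|_{S(\mu)}\|g\|_{\dot X}.
\]
The coefficient is $\lesssim(\mu/\lambda)^{1/2}$, and we conclude as before.

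\smallskip
\emph{Type 5.} Let $F=\lambda_1^{-1}P_{\lambda_0}(fg)$. By \eqref{M1}, with $g$
in $L^\infty L^2$,
\[
\|F\|_N\approx\lambda_0^{-1/2}\|F\|_{L^2L^2}+\lambda_0^{-1}\|F\|_{L^\infty L^2}
\lesssim\mu(\lambda_0\lambda_1)^{-1/2}\|f\|_{S(\mu)}\|g\|_S,
\]
which gives \eqref{RN}. By \eqref{M3} with $\alpha=\theta=1$,
\[
\|F\|_{LZ}\approx\lambda_0^{-2}\|F\|_{L^1L^\infty}\lesssim
(\mu/\lambda_0)^{3/2}(\lambda/\lambda_1)\{f,g\}
\lesssim(\mu/\lambda_0)^{1/2}\{f,g\}.
\]
Then \eqref{RZ} follows from \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lh}]
A term of type 1 is now $\mu^{-1}\cM$. We use \eqref{n4} and \eqref{n5}, and
bound $\cW$ by \eqref{n3} for $f^\flat$ and by \eqref{n2} for $f^\sharp$.

For a term $F$ of type 3, H\"older's inequality for $f^\flat$ and \eqref{type3}
for $f^\sharp$ give
\[
\|F\|_{L^1L^2}\lesssim\|f^\flat\|_Z\|g\|_S
+(\lambda/\mu)^{1/2}\|f^\sharp\|_{\dot X}\|g\|_{S(\mu)}.
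\]
Two $L^2L^\infty$ bounds also give
$\|F\|_{L^1L^\infty}\lesssim\mu^{1/2}\lambda^{3/2}\|f\|_S\|g\|_S$. We insert
the former estimate in \eqref{Z1} for $\theta\le(\mu/\lambda)^{1/4}$, and the
latter for larger $\theta$. This yields the $LZ$ bound.
\end{proof}

\section{The gauge transformation}\label{s:gauge}

In this section we prove Proposition~\ref{p:para}. By scaling and symmetry we
consider frequency $\lambda=1$ and the sign $+$.

\subsection{The parametrix}
Let $\tilde P$ have a real smooth symbol, equal to $1$ for
$\frac18\le|\xi|\le8$ and supported in $\frac1{16}\le|\xi|\le16$. Fix
$\kappa=10^{-3}$. For an operator $B$ write
\[
\cC_tB=e^{it|D|}Be^{-it|D|},\qquad
\ad_j^nB=\p_r^n(e^{irx_j}Be^{-irx_j})\big|_{r=0}.
\]
Thus $\ad^n_j$ multiplies the kernel of $B$ by $(i(x_j-y_j))^n$.

\begin{theorem}\label{t:para}
Let $V_d(t)=\tilde PV_d(t)\tilde P$ be a finite family of skew-adjoint
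operators, indexed by dyadic $d\le1$ and commuting with $\tilde P$. Assume that
$\tilde V_d(t)=\cC_{-t}V_d(t)$ has time frequencies $|\tau|\approx d$, and that
\begin{gather}
\|V_d\|_{L^2\cB}\le d^{1/2}a_d,\qquad\|a\|_{\ell^2}\lesssim\eta\le1,
\label{V1}\\
\|\ad_j^n\cC_{t'}V_d(t)\|_\cB\lesssim_nd^{1-4\kappa n}\la dt'\ra^n,
\qquad n\ge1,\quad t,t'\in\R.\label{V2}
\end{gather}
Then there is a smooth family of unitary operators $O(t)$, commuting with
$\tilde P$, such that
\begin{gather}
\|O\|_X\lesssim1,\qquad
\Big\|(\p_tO)O^*-\sum_d\tilde V_d\Big\|_{L^1\cB}\lesssim\eta^2,\label{O-err}\\
\sum_{R\ge1\ \mathrm{dyadic}}R^{-2}
\|e^{it|D|}O(t)\tilde Ph\|_{L^2W_{1/R}}^2\lesssim\|h\|_{L^2}^2.\label{O-str}
\end{gather}
The constants do not depend on the number of operators $V_d$.
\end{theorem}

\begin{proof}[Construction of $O$ and proof of \eqref{O-err}]
Let $k$ be a real Schwartz function with $\hat k(\tau)=1/(i\tau)$ for
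$|\tau|\approx1$. Put $\Psi_d=k(d\,\cdot)*\tilde V_d$. This operator is
skew-adjoint, and
\[
\p_t\Psi_d=\tilde V_d,\qquad\|\Psi_d\|_{L^2\cB}\lesssim d^{-1/2}a_d.
\]
Starting from $O_d=1$ for small $d$, define
\[
O_d=e^{\Psi_d}O_{d/2},\qquad O=O_1.
\]
Then $\Gamma_d=(\p_tO_d)O_d^*$ satisfies
\[
\Gamma_d=\int_0^1e^{r\Psi_d}\tilde V_de^{-r\Psi_d}\,dr
+e^{\Psi_d}\Gamma_{d/2}e^{-\Psi_d}.
\]
Conjugation by $e^{r\Psi}$ preserves the norm of an operator $B$, and changes
$B$ by at most $2\|\Psi\|\|B\|$. Hence at each time
\[
\|\Gamma_d\|\le\sum_{d'\le d}\|V_{d'}\|,\qquad
\|\Gamma_d-\Gamma_{d/2}-\tilde V_d\|\le2\|\Psi_d\|\sum_{d'\le d}\|V_{d'}\|.
\]
Summing over $d$ and integrating in time, we obtain
\[
\Big\|\Gamma_1-\sum_d\tilde V_d\Big\|_{L^1\cB}\lesssim
\sum_{d'\le d}(d'/d)^{1/2}a_da_{d'}\lesssim\eta^2.
\]
Unitarity also gives $\|O-O_d\|\le\sum_{d'>d}\|\Psi_{d'}\|$. Thus
\begin{equation}\label{Od}
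\|\p_tO_d\|_{L^2\cB}\lesssim d^{1/2},\qquad
\|O-O_d\|_{L^2\cB}\lesssim d^{-1/2}.
\end{equation}
By \eqref{kd}, these two bounds imply $\|O\|_X\lesssim1$.
\end{proof}

The estimate \eqref{O-str} is proved in Section~\ref{s:disp}.

\subsection{Proof of Proposition~\ref{p:para}}
Let $v=|D|^{-1/2}P_1g^+$. We call a forcing term \emph{perturbative} if, after
multiplication by $1_I$, its $N$ norm is
\[
\lesssim\|F_1\|_N+\eta\sum_{\nu\approx1}\|g_\nu\|_S.
\]
We first reduce the equation to $Lv=\sum_dV_dv$ on $I$, modulo perturbative
terms and with $V_d$ as in Theorem~\ref{t:para}.

\step{1}{Reduction to a skew-adjoint operator}
The terms of type 3 are perturbative, since
$\sum_\mu\|A_{0,\mu}\|_{L^1L^\infty}\lesssim\eta$.

Next consider the terms $\mu^{-1}\cM(f,g^-)$ of type 1, where $f$ is a
component of $u_\mu$. The parts containing $f^\ge$ are summable in $L^1L^2$ by
\eqref{n3}. In the parts containing $f^<$ we have $|\Phi|\approx1$, because
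$\iota_0\ne\iota_2$. So Lemma~\ref{l:time}(b) and \eqref{n1} gain a factor
$d_\theta^{1/2}\theta^{1/4}$, which is summable over $\mu\ll1$ and $\theta$.

The remaining term is
\[
-i\bP|D|^{-1/2}P_1J|D|^{-1}g^+,\qquad
J=\sum_{\mu\ll1}J_\mu,\qquad J_\mu h=[A_{i,\mu},\p_ih].
\]
If $p$ denotes the kernel of $P_1$, then
\[
(P_1J_\mu-J_\mu P_1)h(x)=-\int\!\!\int_0^1p(y)\,y_l\,
[\p_lA_{i,\mu}(x-ry),\p_ih(x-y)]\,dr\,dy.
\]
As $\p_lA_\mu$ is divergence free, this is an average of null forms $\cM$ with
translated inputs, now without the factor $\mu^{-1}$. By \eqref{n4} and
\eqref{n2} it gains $\mu^{1/2}$, so the commutator is perturbative.

We are left with $Vv$, where
\[
V=-i\,\Pi J\Pi,\qquad\Pi=\bP|D|^{-1/2}P',
\]
and $P'$ has a real smooth symbol, equal to $1$ for $\frac14\le|\xi|\le4$ and
supported in $\frac18\le|\xi|\le8$. The operator $J$ is symmetric, because
$A_\mu$ is $\g$ valued and divergence free and the inner product is invariant.
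Hence $V$ is skew-adjoint.

\step{2}{Removal of the perturbative parts of $V$}
The frequencies $\mu<|I|^{-1}$ contribute $O(\eta)$ in $L^1(I,\cB)$, since
$\|A_\mu\|_{L^\infty}\lesssim\mu\eta$. For the others we decompose $\Pi J_\mu\Pi$
into pieces
\[
\mu^{-1}\cM^\theta(f^<,\cdot)\quad\text{and}\quad
\mu^{-1}\cM^\theta(f^\ge,\cdot),
\]
composed with fixed multipliers at frequency one. Since $V=\frac12(V-V^*)$, we
may replace each piece of $V$ by its skew-adjoint part. This does not affect
bounds on operator norms or on the size of time frequencies.

The pieces containing $f^\ge$ are summable in $L^1\cB$ by \eqref{n3}. Let
$V_{\mu,\theta}$ be the sum of the pieces containing $f^<$, for given $\mu$ and
$\theta$. Now $\iota_0=\iota_2$, so $|\Phi'|\approx1$ in \eqref{res}. Therefore
$\cC_{-t}V_{\mu,\theta}(t)$ has time frequencies $|\tau|\approx\mu\theta^2$.
Moreover, by \eqref{n1},
\[
\|V_{\mu,\theta}\|_{L^2\cB}\lesssim(\mu\theta^2)^{1/2}\theta^{1/4}\|u_\mu\|_S.
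\]
By Lemma~\ref{l:time}(b), the terms with $\theta<\mu^\kappa$ are perturbative,
since they gain $\mu^{\kappa/4}$. Finitely many terms remain, and we set
\[
V_d=\sum_{\mu\theta^2=d,\ \theta\ge\mu^\kappa}V_{\mu,\theta}.
\]
These satisfy $\tilde PV_d=V_d\tilde P=V_d$. They obey \eqref{V1} with
$a_d=C\sum_\theta\theta^{1/4}\|u_{d/\theta^2}\|_S$.

To check \eqref{V2}, note that each piece of $V_{\mu,\theta}$ has the form
$\int e^{ix\cdot\zeta}m(t,\zeta,D)\,d\zeta$, or is the adjoint of such an
operator. Here $m$ is supported where $|\zeta|\approx\mu$ and $|\xi|\approx1$,
and
\[
|\p_\xi^nm(t,\zeta,\xi)|\lesssim_n\mu^{-1}\theta^{-n}|\widehat{f^<}(t,\zeta)|,
\qquad\int|\widehat{f^<}(t,\zeta)|\,d\zeta\lesssim\mu^2.
\]
The conjugation $\cC_{t'}$ multiplies $m$ by $e^{it'(|\xi+\zeta|-|\xi|)}$,
whose phase has $\xi$ derivatives of size $O(\mu|t'|)$. The operation $\ad_j$
differentiates the symbol in $\xi_j$. Hence
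\[
\|\ad_j^n\cC_{t'}V_{\mu,\theta}(t)\|\lesssim_n\mu(\theta^{-1}+\mu|t'|)^n
\lesssim_nd\,\theta^{-2n-2}\la dt'\ra^n.
\]
Since $\theta\ge\mu^\kappa\ge d^\kappa$, summing over $\theta$ gives
\eqref{V2}.

\step{3}{Conjugation}
We have shown that $Lv=\sum_dV_dv+G$ on $I$, with $G$ perturbative. Let
$\tilde v=e^{-it|D|}v$ and $\tilde G=e^{-it|D|}G$, and take $O$ from
Theorem~\ref{t:para}. On $I$, the function $y=O^*\tilde v$ solves
\[
\p_ty=O^*\Big(\sum_d\tilde V_d-(\p_tO)O^*\Big)\tilde v+O^*\tilde G.
\]
By \eqref{O-err} and Lemma~\ref{l:time}(a), the right side is perturbative.
Extend $y$ by constants outside $I$. Then
\[
1_Iv=1_Ie^{it|D|}O(t)\tilde Py(t).
\]
Lemma~\ref{l:time}(a),(c) bounds the $X$ norm of this function. The
representation of $y$ in Lemma~\ref{l:time}(c), Minkowski's inequality and
\eqref{O-str} bound the rest of its $S$ norm. Outside $I$ the function $v$ is a
free wave, to which \eqref{free} applies. This completes the proof.\qed

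\section{Dispersive bounds for the parametrix}\label{s:disp}

It remains to prove \eqref{O-str}. Put $U(t)=e^{it|D|}O(t)\tilde P$.

\step{1}{The fast factors are almost local}
By definition,
\[
\cC_t\Psi_d(t)=\int k(dt')\,\cC_{t'}V_d(t-t')\,dt',
\]
so \eqref{V2} gives $\|\ad_j^n\cC_t\Psi_d(t)\|\lesssim_nd^{-4\kappa n}$. The
same bound holds for the exponential of this operator. Indeed, by Duhamel's
formula, $\ad_j^ne^\Psi$ is a sum of averages of products of unitary operators
and factors $\ad_j^{n_i}\Psi$, with $n_i\ge1$ and $\sum n_i=n$. The operator
\[
G_d(t)=\cC_t\big(O(t)O_d(t)^*\big)
\]
is the ordered product of these exponentials over $d'>d$. By the Leibniz rule
and unitarity,
\[
\|\ad_j^nG_d(t)\|\lesssim_n\Big(\sum_{d'>d}(d')^{-4\kappa}\Big)^n
\lesssim_nd^{-4\kappa n}.
\]

Let $\Omega,\Omega'$ be opposite half-spaces in the $x_j$ direction, at
distance $\ell$ from each other. For $n\ge2$ choose a function $\phi$ with
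$\phi(z)=(iz)^{-n}$ for $|z|\ge\ell$ and
$\|\hat\phi\|_{L^1}\lesssim_n\ell^{-n}$. Comparing kernels, we see that
\[
1_\Omega G_d1_{\Omega'}=\frac1{2\pi}\,1_\Omega\int\hat\phi(r)\,
e^{irx_j}(\ad_j^nG_d)e^{-irx_j}\,dr\ 1_{\Omega'}.
\]
Hence, if $K^*$ is a cube $K$ enlarged by $\ell$ in each direction,
\begin{equation}\label{local}
\|1_KG_d(t)(1-1_{K^*})\|\lesssim_n(d^{-4\kappa}/\ell)^n.
\end{equation}

\step{2}{The dispersive estimate}
Let $K,K'$ be cubes of sides $R\ge R'\ge1$, and suppose that
\[
T=|t-t'|\ge T_0:=R^{3/2}(R')^{1/2}.
\]
Choose a dyadic $d\approx T^{-4}$. By \eqref{Od}, the slow factors satisfy
\[
\|O_d(t)O_d(t')^*-1\|\lesssim(Td)^{1/2}\lesssim T^{-3/2}.
\]
Therefore, in operator norm,
\[
U(t)U(t')^*=G_d(t)\,e^{i(t-t')|D|}\tilde P^2\,G_d(t')^*+O(T^{-3/2}).
\]
Take $\ell=T^{1/50}$ and $n=500$ in \eqref{local}. Its right side is then
$O(T^{-2})$.

A sphere meets a cube of side $R$ in a set of area $O(R^3)$. So \eqref{kernel}
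and Schur's test bound the free propagator between cubes of sides $R+2\ell$ and
$R'+2\ell$. We conclude that
\[
\|1_KU(t)U(t')^*1_{K'}\|\lesssim\big((R+\ell)(R'+\ell)/T\big)^{3/2}.
\]
Set $\tau=T/(RR')$. Then $\tau\ge(R/R')^{1/2}$, so $T\le\tau^3(R')^2$ and
$\ell\le\tau^{3/50}R'$. The last bound is thus $\lesssim\tau^{-33/25}$.

This is an estimate from $\ell^1L^2(K')$ to $\ell^\infty L^2(K)$. Interpolating
it with the trivial $L^2$ bound, with weight $\frac56$, we obtain
\begin{equation}\label{disp}
\|U(t)U(t')^*\|_{W_{1/R'}^*\to W_{1/R}}\lesssim
\Big(\frac{|t-t'|}{RR'}\Big)^{-11/10},\qquad|t-t'|\ge T_0.
\end{equation}

\step{3}{Summation over scales}
Write $U^*F=\int U(t)^*F(t)\,dt$. Let $F$ and $F'$ have norm one in
$L^2W^*_{1/R}$ and $L^2W^*_{1/R'}$, respectively. We claim that
\begin{equation}\label{offdiag}
|\la U^*F,U^*F'\ra|\lesssim RR'(R'/R)^{1/20},\qquad R'\le R.
\end{equation}
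Partition the time axis into intervals $\mathcal I$ of length $T_0$. By
\eqref{disp} and Young's inequality, the pairs of intervals that are neither
equal nor adjacent contribute at most
\[
C\int_{T_0}^\infty\Big(\frac T{RR'}\Big)^{-11/10}dT\approx RR'(R'/R)^{1/20}.
\]
For the remaining pairs we use $W^*_{1/R}\subset L^2$ and H\"older's
inequality, which give
\[
\|U^*(1_{\mathcal I}F)\|_{L^2}\lesssim
T_0^{1/2}\|1_{\mathcal I}F\|_{L^2W^*_{1/R}}.
\]
When $R=R'$ we apply this to both factors. That proves \eqref{offdiag} in the
diagonal case, and shows that $U^*:L^2W^*_{1/R'}\to L^2$ has norm $O(R')$. When
$R'<R$ we apply H\"older's inequality to $F$ and the diagonal bound to $F'$.
After Cauchy-Schwarz in $\mathcal I$, these pairs contribute
$O(T_0^{1/2}R')=O(RR'(R'/R)^{1/4})$. This proves \eqref{offdiag}.

Schur's test on the dyadic scales now gives
\[
\Big\|\sum_RR^{-1}U^*F_R\Big\|_{L^2}^2\lesssim\sum_R\|F_R\|_{L^2W^*_{1/R}}^2,
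\]
which is the dual form of \eqref{O-str}. This completes the proofs of
Theorem~\ref{t:para} and Theorem~\ref{t:main}.\qed

\end{document}
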